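# A short proof of the pitchfork bifurcation of the NLS line soliton on a fractured strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kikuchi, Shakarov and Tomioka proved that, for $p\ge2$, a $C^2$ branch of positive solutions bifurcates from the line soliton $\phi$ of the nonlinear Schrödinger equation on a strip with an attractive $\delta$ interaction. We prove their theorem by one application of the implicit function theorem. We write $u=\phi(1+v)$, with $v$ in the algebra of absolutely convergent cosine series in the transverse variable. The nonlinearity is then a power series, positivity is automatic, and the linear estimates follow from the equation for $\phi$. The same proof gives a real-analytic branch for every $p>1$ and either sign of the interaction.

## 1. The theorem

All functions are real-valued. Fix $p>1$, $\gamma\in\mathbb R$ and $\omega>\gamma^2/4$. Let $h=-\partial_x^2+\gamma\delta_0$ be the self-adjoint operator on $L^2(\mathbb R)$ with form $\|f'\|_2^2+\gamma f(0)^2$. It acts as $-\partial_x^2$ away from $0$, on the domain
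$$D(h)=\{f\in H^1(\mathbb R)\cap H^2(\mathbb R\setminus\{0\}):\ f'(0+)-f'(0-)=\gamma f(0)\}.$$
The line soliton is
$$\phi(x)=\Big[\tfrac{(p+1)\omega}{2}\operatorname{sech}^2\Big(\tfrac{(p-1)\sqrt\omega}{2}|x|-\tanh^{-1}\tfrac{\gamma}{2\sqrt\omega}\Big)\Big]^{1/(p-1)}.$$
It belongs to $D(h)$ and satisfies
$$(h+\omega)\phi=\phi^p,\qquad \phi(x)\asymp e^{-\sqrt\omega|x|},\qquad \phi(0)^{p-1}=\tfrac{p+1}{2}\big(\omega-\tfrac{\gamma^2}{4}\big). \tag{1}$$
Here $\asymp$ means that the ratio lies between two positive constants.

The linearized operator
$$A=h+\omega-p\phi^{p-1}$$
has essential spectrum $[\omega,\infty)$, and $\langle A\phi,\phi\rangle=-(p-1)\int\phi^{p+1}<0$. The bottom of its spectrum is therefore an eigenvalue $-\lambda<0$. As usual for a ground state, it is simple, with a positive even eigenfunction $\chi$. We normalize $\|\chi\|_2=1$ and set $L_*=\pi/\sqrt\lambda$.

On the strip $S_L=\mathbb R\times[0,L]$, let $H_L$ be the self-adjoint operator with form
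$$\int_{S_L}|\nabla u|^2+\gamma\int_0^L u(0,y)^2\,dy,\qquad u\in H^1(S_L).$$
Thus $H_L=-\Delta+\gamma\delta_0(x)$ with Neumann boundary conditions. The stationary equation is
$$(H_L+\omega)u=|u|^{p-1}u. \tag{2}$$
The line soliton, regarded as constant in $y$, solves (2) for every $L$.

For $u\in D(H_L)$, the derivative $\partial_xu$ jumps by $\gamma u(0,y)$ across $x=0$. The $H^2$ norm on $D(H_L)$ is therefore always taken on the two sides of the fracture, that is, on $S_L\setminus\{x=0\}$. This is also how the inclusion $D(H_L)\subset H^2$ in [KST] must be read; see the remark in Section 4.

**Theorem.** *There exist $a_0>0$ and real-analytic maps*
$$L:(-a_0,a_0)\to(0,\infty),\qquad \Psi:(-a_0,a_0)\to D(H_{L_*})$$
*with the following properties. Put*
$$\Phi(a)=\phi+a\,\chi(x)\cos\frac{\pi y}{L_*}+\Psi(a),\qquad T_a(x,y)=\Big(x,\frac{L(a)}{L_*}\,y\Big).$$

1. *The function $\varphi(a)=\Phi(a)\circ T_a^{-1}$ belongs to $D(H_{L(a)})$ and solves (2) with $L=L(a)$.*
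2. *We have $\frac12\phi\le\varphi(a)\le\frac32\phi$ on $S_{L(a)}$. In particular, $\varphi(a)>0$.*
3. *As $a\to0$, $\ \|\Psi(a)\|_{H^2}+\|\Psi(a)/\phi\|_\infty=O(a^2)$.*
4. *The function $L$ is even and $L(0)=L_*$. In particular, $L'(0)=0$ and $L(a)=L_*+\frac12L''(0)a^2+O(a^4)$.*

## 2. Previous results and what is new

**Previous results.** Ground states on the fractured strip were studied by Le Coz and Shakarov [LS]. The main result of Kikuchi, Shakarov and Tomioka [KST, Theorem 1.2] is the theorem above for $p\ge2$ and $\gamma<0$, with $C^2$ in place of analytic and positivity in place of the pointwise bounds. Their paper also treats well-posedness and orbital stability, which we do not revisit.

For $\gamma=0$, such branches go back to Dancer [D]. A $C^2$ branch and its second-order expansion were obtained by Yamazaki [Y] for $p\ge2$, and by Akahori, Bahri, Ibrahim and Kikuchi [ABIK] for all $p>1$.

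The difficulty in [KST, Y, ABIK] is smoothness. The Crandall–Rabinowitz argument [CR] loses one derivative, so it gives a $C^2$ branch from a $C^3$ map. But $|u|^{p-1}u$ is not $C^3$ at $u=0$ when $p<3$, and the solutions tend to $0$ at infinity.

The proof in [KST], following [KKP], makes a Lyapunov–Schmidt reduction in $H^2$ and recovers the missing derivatives as limits of difference quotients. It distinguishes $p=2$ from $p>2$, uses exponential upper and lower bounds on the unknown solutions, and proves positivity by a separate spectral argument. The proof in [ABIK] also needs decay estimates for derivatives with respect to the parameters.

**What is new.** The proof below needs no reduction, no difference quotients, no cases in $p$, no decay estimates for unknown solutions and no separate positivity argument. It also proves more. The branch is analytic, the sign of $\gamma$ is arbitrary, and the range $1<p<2$, mentioned in [KST] as a possible extension, is included.

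Two ideas are borrowed. Dividing the equation by the amplitude is the device of Crandall and Rabinowitz [CR]. Making $u^p$ analytic by using a weighted space whose positive cone has interior points appears in Ackermann and Dancer [AD]. We use no theorem from either paper.

The additional obstacle here is that the parameter multiplies the top-order derivative $\partial_y^2$, which elliptic estimates do not control in a supremum norm. The algebra $W$ and the identity (5) below remove it.

**Tools.** Besides the elementary spectral facts recalled in Section 1, we use two textbook theorems on Banach spaces (see [BT]).

- *Fredholm alternative.* An injective operator that differs from an isomorphism by a compact operator is an isomorphism.
- *Analytic implicit function theorem.* Suppose that $F(a,\zeta)$ is analytic near $(0,0)$, that $F(0,0)=0$, and that $D_\zeta F(0,0)$ is an isomorphism. Then the zeros of $F$ near $(0,0)$ form the graph of an analytic map $a\mapsto\zeta(a)$.

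## 3. Proof of the theorem

### Step 1. The spaces

Rescale $y$ so that the strip becomes $S=\mathbb R\times[0,\pi]$. For positive $u$, equation (2) becomes
$$B_\mu u=u^p,\qquad B_\mu=h+\omega-\mu\,\partial_y^2,\qquad \mu=(\pi/L)^2. \tag{3}$$
The width $L_*$ corresponds to $\mu=\lambda$.

We write $u=\sum_{n\ge0}u_n(x)\cos ny$. In this decomposition, $B_\mu$ is the direct sum of the operators $h+\omega+\mu n^2$. Since $f(0)^2\le\|f\|_2\|f'\|_2$ and $\omega>\gamma^2/4$, we have $\langle(h+\omega)f,f\rangle\asymp\|f\|_{H^1}^2$. Expanding the square gives, for fixed $\mu>0$ and uniformly in $n$ and $f\in D(h)$,
$$\|(h+\omega+\mu n^2)f\|_2^2\asymp\|f\|_{H^2(\mathbb R\setminus\{0\})}^2+n^2\|f\|_{H^1}^2+n^4\|f\|_2^2 .$$
Hence the domain $\mathcal D$ of $B_\mu$ does not depend on $\mu$, its graph norm is equivalent to the $H^2$ norm, and $B_\mu:\mathcal D\to L^2(S)$ is an isomorphism. As $B_\mu$ is affine in $\mu$, its inverse is analytic in $\mu>0$.

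Let $E$ be the space of bounded continuous even functions on $\mathbb R$, with the supremum norm. Define
$$W=\Big\{v=\sum_{n\ge0}v_n(x)\cos ny:\ v_n\in E,\ \ \|v\|:=\sum_{n\ge0}\|v_n\|_\infty<\infty\Big\}.$$
Clearly $\sup_S|v|\le\|v\|$. The formula $2\cos jy\cos ny=\cos(j+n)y+\cos(j-n)y$ shows that $W$ is a Banach algebra with unit $1$. For $\|v\|<1$, the binomial series therefore converges in $W$:
$$(1+v)^p=1+pv+v^2Q(v),\qquad Q(v)=\sum_{j\ge2}\binom pj v^{j-2}.$$
The map $Q$ is analytic on the open unit ball of $W$.

### Step 2. Two linear lemmas

Let $R_n=(h+\omega+\lambda n^2)^{-1}$. For $f\in E$, set
$$K_nf=\phi^{-1}R_n(\phi^pf),\qquad M_nf=n^2\phi^{-1}R_n(\phi f).$$
Define $K$ and $M$ on $W$ by $(Kv)_n=K_nv_n$ and $(Mv)_n=M_nv_n$.

**Lemma 1.** *The operator $M:W\to W$ is bounded, and $K:W\to W$ is compact.*

*Proof.* Put $k=\sqrt{\omega+\lambda n^2}$, so that $k\ge\sqrt\omega>|\gamma|/2$. The kernel of $R_n$ is
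$$G_n(x,t)=\frac1{2k}\Big(e^{-k|x-t|}-\frac{\gamma}{2k+\gamma}\,e^{-k(|x|+|t|)}\Big),$$
as one checks from the jump condition. Since $\gamma/(2k+\gamma)<1$ and $|x|-|t|\le|x-t|\le|x|+|t|$, it follows from (1) that
$$0\le G_n(x,t)\le Ce^{-\sqrt\omega|x-t|}\le C'\,\frac{\phi(x)}{\phi(t)}. \tag{4}$$
Thus $K_n$ and $M_n$ preserve positivity, and their values are continuous even functions. The soliton equation gives $(h+\omega+\lambda n^2)\phi=\phi^p+\lambda n^2\phi$, that is,
$$K_n1+\lambda M_n1=1. \tag{5}$$
Consequently, as operators on $E$,
$$\|K_n\|\le1,\qquad\|M_n\|\le1/\lambda .$$
So $K$ and $M$ are bounded on $W$.

For $n\ge1$, positivity also gives $K_n1\le n^{-2}\|\phi\|_\infty^{p-1}M_n1$. Hence $\|K_n\|\to0$, and it suffices to show that each $K_n$ is compact.

For $r>0$, let $K_{n,r}f=w/\phi$, where $w=R_n(\mathbf 1_{[-r,r]}\phi^pf)$. For $|x|\ge r$ we have $w(x)=w(r)e^{-k(|x|-r)}$, so
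$$\|w/\phi\|_\infty\le C_r\max_{[-r,r]}|w|.$$
The map $f\mapsto w$ is bounded from $E$ into $H^1(\mathbb R)$, hence compact into $C[-r,r]$. Therefore $K_{n,r}$ is compact. Finally, (4) gives
$$\|K_n-K_{n,r}\|\le C'\int_{|t|>r}\phi^{p-1}\,dt\longrightarrow0\qquad(r\to\infty).\qquad\square$$

The second lemma records two standard one-dimensional facts (for (b), compare [LFFKS]).

**Lemma 2.** *(a) $\chi/\phi\in E$. (b) If $w\in D(h)$ is even and $Aw=0$, then $w=0$.*

*Proof.* (a) The Wronskian $\phi\chi'-\phi'\chi$ tends to $0$ at $+\infty$. Its derivative is $(\lambda-(p-1)\phi^{p-1})\phi\chi$, which is positive for large $x$. So the Wronskian is negative for large $x$. The positive even function $\chi/\phi$ is thus eventually decreasing, and hence bounded.

(b) On $(0,\infty)$, the functions $w$ and $\phi'$ solve the same linear second-order equation. Their Wronskian is constant and integrable, hence zero, so $w=c\phi'$ there. Even elements of $D(h)$ satisfy $2w'(0+)=\gamma w(0)$, and this applies to $\phi$ too. By (1),
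$$0=c\big(2\phi''(0+)-\gamma\phi'(0+)\big)=2c\,\phi(0)\Big(\omega-\phi(0)^{p-1}-\frac{\gamma^2}4\Big)=-c\,(p-1)\,\phi(0)\Big(\omega-\frac{\gamma^2}4\Big).$$
Hence $c=0$. $\square$

### Step 3. The equation in $W$

Let $\mu=\lambda+m>0$, and suppose that $v\in W$ satisfies $\|v\|<1$ and
$$v+mMv=K\big((1+v)^p-1\big). \tag{6}$$
We claim that $u=\phi(1+v)$ is a positive solution of (3).

Put $g=(1+v)^p-1$. The $n$-th coefficient of (6) reads $\phi v_n=R_n(\phi^pg_n-mn^2\phi v_n)$. So $\phi v_n\in D(h)$ and
$$(h+\omega+\mu n^2)(\phi v_n)=\phi^pg_n .$$
This says that $\phi v=B_\mu^{-1}(\phi^pg)$. Adding $\phi=B_\mu^{-1}\phi^p$, we obtain
$$u=B_\mu^{-1}\big(\phi^p(1+v)^p\big)=B_\mu^{-1}(u^p)\in\mathcal D, \tag{7}$$
which proves the claim.

### Step 4. The implicit function theorem

By Lemma 2(a), the function $\xi=(\chi/\phi)\cos y$ belongs to $W$. The line $\mathbb R\xi$ has the closed complement
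$$W_0=\{\eta\in W:\ \langle\phi\eta_1,\chi\rangle=0\}.$$
We look for $v=az$ with $z=\xi+\eta$ and $\eta\in W_0$. Then (6) reads $aF(a,m,\eta)=0$, where
$$F(a,m,\eta)=z+mMz-pKz-aK\big(z^2Q(az)\big).$$
The map $F$ is analytic from a neighbourhood of the origin in $\mathbb R\times\mathbb R\times W_0$ into $W$. The eigenvalue equation $(h+\omega+\lambda)\chi=p\phi^{p-1}\chi$ says that $\xi=pK\xi$, so $F(0,0,0)=0$.

The derivative of $F$ with respect to $(m,\eta)$ at the origin is
$$J(m,\eta)=mM\xi+\eta-pK\eta .$$
By Lemma 1, $J$ differs by a compact operator from the isomorphism $(m,\eta)\mapsto m\xi+\eta$ of $\mathbb R\times W_0$ onto $W$.

To see that $J$ is injective, suppose $J(m,\eta)=0$. Then $\phi\eta_n=R_n(p\phi^p\eta_n-m\delta_{n1}\chi)$, where $\delta_{n1}$ is the Kronecker symbol. So $\phi\eta_n$ is an even element of $D(h)$, and
$$(A+\lambda n^2)(\phi\eta_n)=-m\,\delta_{n1}\,\chi .$$

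- For $n=0$, Lemma 2(b) gives $\eta_0=0$.
- For $n=1$, pairing with $\chi$ gives $m=0$. Then $\phi\eta_1$ is a multiple of $\chi$ and is orthogonal to $\chi$, so $\eta_1=0$.
- For $n\ge2$, we have $A+\lambda n^2\ge3\lambda>0$, so $\eta_n=0$.

By the Fredholm alternative, $J$ is an isomorphism. The zeros of $F$ near the origin therefore form an analytic curve $(a,m(a),\eta(a))$, $|a|<a_0$, with $m(0)=0$ and $\eta(0)=0$.

### Step 5. Conclusion

Put $v(a)=a(\xi+\eta(a))$ and $\mu(a)=\lambda+m(a)$. Decrease $a_0$ so that $\|v(a)\|\le\frac12$ and $\mu(a)>0$. Define
$$u(a)=\phi\,(1+v(a)),\qquad L(a)=\frac{\pi}{\sqrt{\mu(a)}},\qquad \Phi(a)(x,y)=u(a)\Big(x,\frac{\pi y}{L_*}\Big).$$
Then $L$ is analytic, $L(0)=L_*$, and $\varphi(a)(x,y)=u(a)(x,\pi y/L(a))$. Assertion 1 follows from Step 3, and assertion 2 from $|v(a)|\le\frac12$.

Multiplication by $\phi^p$ is bounded from $W$ to $L^2(S)$. So (7) shows that $a\mapsto u(a)$ is analytic with values in $\mathcal D$. The same is then true of
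$$\psi(a):=u(a)-\phi-a\chi\cos y=a\,\phi\,\eta(a),$$
which is $\Psi(a)$ in the rescaled variable. Since $\|\eta(a)\|=O(|a|)$, we have $|\psi(a)|\le Ca^2\phi$ for small $a$. Hence $\psi(0)=\psi'(0)=0$, and analyticity gives $\|\psi(a)\|_{\mathcal D}=O(a^2)$. This proves assertion 3.

Finally, let $(\sigma v)(x,y)=v(x,\pi-y)$, so that $(\sigma v)_n=(-1)^nv_n$. This is an isometric automorphism of the algebra $W$. It commutes with $K$ and $M$, preserves $W_0$, and sends $\xi$ to $-\xi$. Therefore
$$F(-a,m,-\sigma\eta)=-\sigma F(a,m,\eta).$$
After decreasing $a_0$ if necessary, uniqueness of the curve of zeros gives $m(-a)=m(a)$. Thus $L$ is even, which proves assertion 4. $\blacksquare$

## 4. The second-order coefficient

The proof did not require the value of $L''(0)$. Since the branch is analytic, this value follows by comparing coefficients.

Put $f=\phi^{p-2}\chi^2$. By Lemma 2(a), $f\le C\phi^p$ and $\phi^{p-3}\chi^4\le C\phi^{p+1}$. By Lemma 2(b), and since $0$ lies outside the essential spectrum, $A$ is invertible on even functions.

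**Corollary.** *We have*
$$L''(0)=-\frac{p(p-1)L_*}{8\lambda}\Big[(p-2)\int_{\mathbb R}\phi^{p-3}\chi^4\,dx+p(p-1)\big\langle f,\ 2A^{-1}f+(A+4\lambda)^{-1}f\big\rangle\Big].$$

This is the formula of [KST, Section 4.2], where the amplitude is normalized by $\sqrt2\,\chi$ instead of $\chi$.

*Proof.* Write
$$u(a)=\phi+a\chi\cos y+a^2U+a^3V+O(a^4),\qquad \mu(a)=\lambda+\mu_2a^2+O(a^4),$$
where $U,V\in\mathcal D\cap\phi W_0$. Equation (3) is the identity
$$(A-\mu\partial_y^2)(u-\phi)=\phi^pv^2Q(v)$$
between analytic $L^2(S)$-valued functions of $a$.

At order $a^2$ it gives $(A-\lambda\partial_y^2)U=\binom p2f\cos^2y$. The solution in $\mathcal D\cap\phi W_0$ is unique by the argument of Step 4, so
$$U=\frac{p(p-1)}4\Big(A^{-1}f+\big((A+4\lambda)^{-1}f\big)\cos2y\Big). \tag{8}$$
At order $a^3$ it gives
$$(A-\lambda\partial_y^2)V+\mu_2\,\chi\cos y=p(p-1)\,\phi^{p-2}\chi\,U\cos y+\binom p3\phi^{p-3}\chi^3\cos^3y .$$
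Take the coefficient of $\cos y$ and pair it with $\chi$. The term containing $V$ drops out, leaving
$$\mu_2=\frac{p^2(p-1)^2}{8}\big\langle f,\ 2A^{-1}f+(A+4\lambda)^{-1}f\big\rangle+\frac{p(p-1)(p-2)}8\int_{\mathbb R}\phi^{p-3}\chi^4\,dx .$$
Since $L=\pi\mu^{-1/2}$, we have $L''(0)=-L_*\mu_2/\lambda$. $\square$

**Remark (the $H^2$ norm).** The resolvent of $A$ below its spectrum has a strictly positive kernel, so $(A+4\lambda)^{-1}f$ is positive at $x=0$. By (8), the trace of $\Psi(a)$ on the fracture is nonzero for small $a\ne0$. When $\gamma\neq0$, the derivative $\partial_x\Psi(a)$ therefore does jump there. So the $H^2$ estimate can only hold on the two sides of the fracture, as stated.
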